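\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{A short proof of the creation of strange non-chaotic attractors in saddle-node bifurcations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of J\"ager's theorem that quasiperiodically forced interval maps with a sharply peaked forcing function have a sink-source-orbit and a strange non-chaotic attractor-repeller pair at their saddle-node bifurcation. There is no induction over scales. For a parameter just beyond the bifurcation, we take a shortest orbit segment which leaves the contracting region and has no close return to the peak near its ends. Minimality forces this segment to be first contracting and then expanding, and one comparison estimate shows that it converges to a sink-source-orbit. The same argument yields the companion theorem on symmetric forcing.
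\end{abstract}

\section{Introduction}

An invariant graph of a quasiperiodically forced map can attract at an exponential rate and still be discontinuous. The first such \emph{strange non-chaotic attractors} (SNA) for maps appear in the work of Herman \cite{H} and of Grebogi, Ott, Pelikan and Yorke \cite{GOPY}, the latter made rigorous by Keller \cite{K}. These examples depend on special structure: a linear cocycle in one case, a fibre collapsed to a point in the other. J\"ager \cite[Theorem 2.7]{J} showed that SNA also arise in saddle-node bifurcations of additively forced interval maps, provided the forcing function has a sharp peak. His proof is a double induction over scales and times, supported by recursively defined families of sets of integers.

Related results of Young \cite{Y}, Bjerkl\"ov \cite{B}, J\"ager \cite{J2} and Fuhrmann \cite{F} also rest on multiscale inductions. Fuhrmann's theorem is the closest one, but it requires $\mathcal C^2$ forcing and so does not cover a sharp peak. More explicit arguments exist for piecewise linear fibre maps with a constant piece \cite{MT}, which are likewise outside the setting of \cite{J}. Our purpose is to prove J\"ager's theorem in full, with the induction replaced by the choice of one shortest orbit segment.

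\subsection{Overview}

Section~\ref{results} states the results and Section~\ref{strategy} explains the idea. The proof of the main theorem consists of Sections~\ref{tools} and~\ref{onesided}. From ergodic theory it uses only the equidistribution of irrational rotations and Birkhoff's theorem, and it uses no result of \cite{J}. Section~\ref{symmetric} treats symmetric forcing and is not needed for the main theorem.

Several ideas come from \cite{J}: sink-source-orbits and their approximation by finite segments, the elementary estimate (\ref{step}), the low density of times near close returns, and the comparison of an orbit passing near the peak with one passing through it. Keeping the ends of a segment away from close returns is common to the multiscale arguments above, and our condition (\ref{adm}) resembles the slow recurrence condition of Benedicks and Carleson \cite{BC}. What is new, to our knowledge, is the use of a shortest segment (Lemma~\ref{shortest}), together with a comparison which needs only a lower bound on the orbit through the peak (Lemma~\ref{compare}).

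\subsection{Basic definitions and notations}

Let $\T=\mathbb R/\Z$, with Lebesgue measure $m$, and let $|\theta|$ be the distance from $\theta\in\T$ to $0$. We fix an irrational $\omega$ and write $\omega_j=j\omega\in\T$, $X=[-3,3]$ and $t_+=\max\{t,0\}$. We consider continuous maps $T(\theta,x)=(\theta+\omega,T_\theta(x))$ of $\T\times X$ with $T_\theta'>0$.

An \emph{invariant graph} is a measurable $\varphi:\T\to X$ with $T_\theta(\varphi(\theta))=\varphi(\theta+\omega)$ for all $\theta$. Graphs which agree almost everywhere are identified, and a graph counts as continuous if it has a continuous representative. Its \emph{Lyapunov exponent} is $\lambda(\varphi)=\int\log T_\theta'(\varphi(\theta))\,d\theta$. A non-continuous invariant graph is an \emph{SNA} if $\lambda(\varphi)<0$, and a \emph{strange non-chaotic repeller} (SNR) if $\lambda(\varphi)>0$. The \emph{essential closure} of $\varphi$ is the support of the image of $m$ under $\theta\mapsto(\theta,\varphi(\theta))$.

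A compact set $M\neq\emptyset$ is \emph{invariant} if $T(M)=M$. Essential closures and limit sets of forward orbits are examples. Since the rotation is minimal, such a set meets every fibre. Its fibrewise minimum and maximum are invariant graphs, denoted by $\psi_M$ and $\varphi_M$.

An orbit $(\theta_j,x_j)_{j\in\Z}$ is a \emph{sink-source-orbit} if
\[
\liminf_{n\to\infty}\frac1n\sum_{j=1}^{n}\log T'_{\theta_j}(x_j)>0
\quad\text{and}\quad
\liminf_{n\to\infty}\ -\frac1n\sum_{j=1-n}^{0}\log T'_{\theta_j}(x_j)>0 .
\]

\section{Statement of the main results}\label{results}

We study the family
\begin{equation}
T_\beta(\theta,x)=(\theta+\omega,\ F(x)-\beta g(\theta)),\qquad \beta\in[0,\tfrac32],
\end{equation}
where $F:X\to[-\frac32,\frac32]$ is $\mathcal C^1$ and $g:\T\to[-1,1]$. The assumptions involve positive constants $\alpha,\gamma,L_1,L_2,c,d$:
\begin{align}
&\gamma\le 1/16,\qquad \sqrt\alpha>4/\gamma; \label{h1}\\
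&F(0)=0,\qquad F(\pm x_\alpha)=\pm x_\alpha\ \text{ for } x_\alpha=1+2/\sqrt\alpha; \label{h2}\\
&2\alpha^{-2}\le F'\le\alpha^2; \label{h3}\\
&F'(x)\ge2\alpha^{1/2}\ \text{ if } |x|\le 2/\alpha,\qquad
 F'(x)\le\tfrac12\alpha^{-1/2}\ \text{ if } |x|\ge\gamma; \label{h4}\\
&F(1/\alpha)\ge1-\gamma,\qquad F(-1/\alpha)\le-(1-\gamma); \label{h5}\\
&|\omega_n|\ge c\,n^{-d}\ \text{ for all } n\ge1; \label{h6}\\
&g\text{ has Lipschitz constant } L_1,\qquad g(0)=1; \label{h7}\\
&g(\theta)\le\max\{1-3\gamma,\ 1-L_2|\theta|\}. \label{h8}
\end{align}
The forcing is \emph{one-sided} if $g\ge0$. In this case the \emph{critical parameter} is
\[
\beta_c=\sup\{\beta\in[0,\tfrac32]\mid T_\beta\text{ has more than one invariant graph}\}.
\]

\begin{thm}[{\cite[Theorem 2.7 and Addendum 2.9]{J}}]\label{main}
There are $\gamma_0,\alpha_0>0$, depending only on $L_1,L_2,c,d$, with the following property. Suppose that (\ref{h1})--(\ref{h8}) hold, $g\ge0$, $\gamma<\gamma_0$ and $\alpha>\alpha_0$. Then $T_{\beta_c}$ has an SNA $\varphi^+$ and an SNR $\psi$ with $0\le\psi\le\varphi^+$, and these have the same essential closure. Moreover $\psi(\omega)=\varphi^+(\omega)$, and the orbit of $(\omega,\varphi^+(\omega))$ is a sink-source-orbit.
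\end{thm}

\begin{rem}
In \cite{J}, $F$ is also required to satisfy a concavity or Schwarzian derivative condition, which we do not need. There $\beta_c$ is the parameter up to which one or two invariant graphs exist above the lowest one, and beyond which there are none. It therefore equals our $\beta_c$, and the two graphs of Theorem~\ref{main} are the ones called $\psi$ and $\varphi^+$ in \cite[Theorem 2.1(ii)]{J}. Explicit values of $\gamma_0$ and $\alpha_0$ are given in (\ref{constants}).
\end{rem}

For the symmetric case, let $\|\theta\|$ be the distance from $\theta$ to $\{0,\frac12\}$.

\begin{thm}[{\cite[Theorem 2.10]{J}}]\label{sym}
There are $\gamma_0,\alpha_0>0$, depending only on $L_1,L_2,c,d$, with the following property. Suppose that (\ref{h1})--(\ref{h7}) hold, $\gamma<\gamma_0$, $\alpha>\alpha_0$, $F$ is odd and $\mathcal C^3$ with negative Schwarzian derivative, and
\begin{equation}\label{hs}
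g(\theta+\tfrac12)=-g(\theta),\qquad |g(\theta)|\le\max\{1-3\gamma,\ 1-L_2\|\theta\|\}.
\end{equation}
Then for some $\beta_c$ the map $T_{\beta_c}$ has two SNA $\varphi^\pm$ and an SNR $\psi$, all with the same essential closure, such that $\varphi^-\le\psi\le\varphi^+$, $\varphi^-(\theta)=-\varphi^+(\theta+\frac12)$ and $\psi(\theta)=-\psi(\theta+\frac12)$.
\end{thm}

\section{The strategy for the construction}\label{strategy}

Think of the contracting region $x\ge\gamma$ as high and of $x\le1/\alpha$ as low. For $\beta>\beta_c$ every orbit eventually falls below $0$. Among the orbit segments which start above the low region, end below the high one, and have no close return to $\theta=0$ near either end, take a shortest one.

Cut it at a time which is not near a close return. The piece which does not contain the closest return is a shorter segment of the same kind, unless it fails to fall. So at such times the orbit is high before the closest return and low after it. This is the pattern of a sink-source-orbit.

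It remains to see that the segment becomes long on both sides as $\beta\searrow\beta_c$. At $\beta_c$ some orbit passes through the peak of $g$ without ever falling below $0$. An orbit which misses the peak by $\eps$ is pushed down less, by an amount of order $\eps$, so it can fall only if $\eps=O(\beta-\beta_c)$. Such a close return must be far from both ends.

\section{Tools for the construction}\label{tools}

Choose $R=R(c,d)>0$ so small that
\begin{equation}\label{R}
4\,(4R/c)^{1/d}\sum_{i\ge0}(i+1)\,2^{-i/d}\le\frac1{10},
\end{equation}
and put
\begin{equation}\label{constants}
\gamma_0=\frac{RL_2}{6},\qquad \alpha_0=\Big(\frac{192/R+32L_1}{L_2}\Big)^4 .
\end{equation}
In this section we assume (\ref{h1})--(\ref{h8}), $\gamma<\gamma_0$ and $\alpha>\alpha_0$. The sign of $g$ plays no role. With $\rho=3\gamma/L_2$ and $q=\alpha^{-1/4}$ we have
\begin{equation}\label{small}
1/\alpha<\gamma,\qquad \rho<R/2,\qquad q\le1/4,\qquad q\,(48/R+8L_1)\le L_2/4 .
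\end{equation}
If $|\theta|\ge\rho$, then $g(\theta)\le1-3\gamma$. Since $1-\gamma-(1+\gamma)(1-3\gamma)\ge\gamma$, condition (\ref{h5}) gives, for $\beta\le1+\gamma$,
\begin{equation}\label{step}
x\ge1/\alpha\ \text{ and }\ |\theta|\ge\rho\quad\Longrightarrow\quad F(x)-\beta g(\theta)\ge\gamma .
\end{equation}
For $\beta\le\frac12$ this holds without the restriction on $\theta$. Finally, (\ref{h1}), (\ref{h2}) and (\ref{h4}) give
\begin{equation}\label{top}
F(3)\le1+3/\sqrt\alpha<1+\gamma-1/\alpha .
\end{equation}

\subsection{Regular times}

We call $k\in\Z$ \emph{regular} if
\[
|\omega_j|\ge2R\,2^{-|j-k|}\qquad\text{for all } j\neq0,
\]
and \emph{exceptional} otherwise.

\begin{lem}\label{count}
For each $l\ge1$ there are at most $l/10$ exceptional times in $[-l,l]$. In particular, $0$ and $1$ are regular.
\end{lem}

\begin{proof}
For $i\ge0$ let $J_i=\{j\in\Z\mid|\omega_j|<2R\,2^{-i}\}$. By (\ref{h6}), distinct elements of $J_i$ are at least $N_i=(2^ic/(4R))^{1/d}$ apart. Since $0\in J_i$, at most $2(l+i)/N_i$ non-zero $j\in J_i$ satisfy $|j|\le l+i$. Every exceptional $k\in[-l,l]$ equals $j\pm i$ for some $i$ and some such $j$. By (\ref{R}), the number of these $k$ is at most
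\[
\sum_{i\ge0}\frac{4(l+i)}{N_i}\le4l\sum_{i\ge0}\frac{i+1}{N_i}\le\frac l{10}.\qedhere
\]
\end{proof}

Put $A_j=\alpha^{-1/2}$ for regular $j$ and $A_j=\alpha^2$ for exceptional $j$. As $-\frac12\cdot\frac9{10}+2\cdot\frac1{10}=-\frac14$, the lemma yields
\begin{equation}\label{prod}
\prod_{j\in I}A_j\le q^{\,l}\qquad\text{for every set $I$ of $l$ integers in }[-l,l].
\end{equation}

\subsection{Shortest descents}

\begin{definition}
A finite orbit segment $(\theta_j,y_j)_{a\le j\le b}$ of $T_\beta$, with $a<b$, is \emph{admissible} if
\begin{equation}\label{adm}
|\theta_j|\ge R\,2^{-|j-k|}\qquad\text{for } a\le j<b \text{ and both } k\in\{a,b\}.
\end{equation}
A \emph{descent} is an admissible segment with $y_a>1/\alpha$ and $y_b<\gamma$. A \emph{shortest descent} minimises $b-a$ among all descents of $T_\beta$. We always shift its indices so that $a\le0<b$ and $|\theta_0|=\min_{a\le j<b}|\theta_j|$, and we write $s=\min\{|a|,b\}$.
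\end{definition}

\begin{lem}\label{shortest}
Let $\beta\le1+\gamma$. A shortest descent of $T_\beta$ satisfies
\begin{equation}\label{depth}
R\,2^{-s}\le|\theta_0|<\rho,\qquad s\ge2,
\end{equation}
and for every regular $k$
\begin{equation}\label{shape}
y_k\ge\gamma\ \text{ if } a<k\le0,\qquad y_k\le1/\alpha\ \text{ if } 1\le k<b .
\end{equation}
\end{lem}

\begin{proof}
If $|\theta_0|\ge\rho$, then (\ref{step}) applies at every step and gives $y_b\ge\gamma$, which is false. The lower bound on $|\theta_0|$ is (\ref{adm}) for $j=0$, and $s\ge2$ follows from $\rho<R/2$.

Let $k$ be regular. For $a\le j<b$ with $j\neq0$, the minimality of $|\theta_0|$ gives
\begin{equation}\label{cut}
|\theta_j|\ge\tfrac12(|\theta_j|+|\theta_0|)\ge\tfrac12|\omega_j|\ge R\,2^{-|j-k|}.
\end{equation}
If $a<k\le0$, the piece from $a$ to $k$ is therefore admissible. It is too short to be a descent, so $y_k\ge\gamma$. If $1\le k<b$, the piece from $k$ to $b$ is admissible and too short to be a descent, so $y_k\le1/\alpha$.
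\end{proof}

\subsection{Comparing orbits}

A \emph{reference orbit} for a parameter $\beta_*$ is an orbit $(\omega_j,x_j)_{j\in\Z}$ of $T_{\beta_*}$ such that $x_j\ge-1/\alpha$ for all regular $j\ge1$.

\begin{lem}\label{compare}
Let $\frac12\le\beta_*<\beta\le1+\gamma$ and $\eta=\beta-\beta_*$. Then every reference orbit for $\beta_*$ and every shortest descent of $T_\beta$ satisfy
\[
|\theta_0|\le8\eta/L_2\qquad\text{and}\qquad|y_1-x_1|\le4\eta .
\]
\end{lem}

\begin{proof}
Put $\eps=|\theta_0|$ and $\delta=2L_1\eps+\eta$. For $a\le j<b$ we have
\begin{equation}\label{diff}
y_{j+1}-x_{j+1}=F(y_j)-F(x_j)+e_j,
\end{equation}
where $e_j=\beta_*(g(\omega_j)-g(\theta_j))-\eta\, g(\theta_j)$. By (\ref{h7}), $|e_j|\le\delta$. Since $\eps<\rho$, the sharp peak (\ref{h8}) gives $e_0\ge\frac12L_2\eps-\eta$. Define
\[
v_j=(F(x_j)-F(y_j))_+\quad(a\le j\le0),\qquad v_j=(y_j-x_j)_+\quad(1\le j\le b).
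\]
These numbers lie in $[0,6]$, and (\ref{diff}) for $j=0$ shows that
\begin{equation}\label{middle}
\tfrac12L_2\eps-\eta-v_0\ \le\ y_1-x_1\ \le\ v_1 .
\end{equation}

Suppose $a<j\le0$ and $v_j>0$, so that $y_j<x_j$. Then $F'\le A_j$ on $[y_j,x_j]$. For regular $j$ this holds because $y_j\ge\gamma$ by (\ref{shape}), and otherwise it follows from (\ref{h3}). Hence $v_j\le A_j(x_j-y_j)$, and (\ref{diff}) gives
\[
v_j\le A_j(v_{j-1}+\delta)\qquad(a<j\le0).
\]
Suppose $1\le j<b$ and $v_j>0$, so that $x_j<y_j$. Then $1/F'\le A_j$ on $[x_j,y_j]$. For regular $j$ this holds because $-1/\alpha\le x_j<y_j\le1/\alpha$, and otherwise it follows from (\ref{h3}). Hence $v_j\le A_j(F(y_j)-F(x_j))$, and (\ref{diff}) gives
\[
v_j\le A_j(v_{j+1}+\delta)\qquad(1\le j<b).
\]
Both inequalities are trivial if $v_j=0$. We iterate them and use (\ref{prod}):
\[
v_0+v_1\le6q^{|a|}+6q^{b-1}+2\delta\sum_{l\ge1}q^l\le12q^{s-1}+4q\delta .
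\]
By (\ref{depth}), $q^{s-1}\le q\,2^{2-s}\le4q\eps/R$. With (\ref{small}) we obtain
\[
v_0+v_1\le q\,(48/R+8L_1)\,\eps+4q\eta\le\tfrac14L_2\eps+\eta .
\]
Now (\ref{middle}) gives $L_2\eps\le8\eta$. Thus $v_0+v_1\le3\eta$, and (\ref{middle}) gives $|y_1-x_1|\le4\eta$.
\end{proof}

\begin{prop}\label{limit}
Let $\frac12\le\beta_*<1+\gamma$, and suppose that $T_\beta$ has a descent for parameters $\beta>\beta_*$ arbitrarily close to $\beta_*$. Then there is at most one reference orbit for $\beta_*$. If it exists, it is a sink-source-orbit, and for regular $j$ it satisfies
\begin{equation}\label{ss}
x_j\ge\gamma\ \text{ if } j\le0,\qquad |x_j|\le1/\alpha\ \text{ if } j\ge1 .
\end{equation}
\end{prop}

\begin{proof}
Fix shortest descents for a sequence $\beta\searrow\beta_*$, and take any reference orbit. By Lemma~\ref{compare}, $(\theta_1,y_1)\to(\omega,x_1)$. This determines $x_1$ and so proves uniqueness. Since $\theta_0\to0$, (\ref{depth}) shows that $a\to-\infty$ and $b\to\infty$. By continuity of $g$, $F$ and $F^{-1}$, we get $y_j\to x_j$ for every $j\in\Z$. Hence (\ref{shape}) implies (\ref{ss}). It follows that $F'(x_j)\le A_j$ for $j\le0$ and $F'(x_j)\ge1/A_j$ for $j\ge1$. By (\ref{prod}), both lower limits in the definition of a sink-source-orbit are at least $\frac14\log\alpha$.
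\end{proof}

\section{One-sided forcing: Proof of Theorem~\ref{main}}\label{onesided}

We keep the assumptions of Section~\ref{tools} and suppose that $g\ge0$.

\subsection{The critical parameter}

Let $K_\beta$ be the union of all two-sided orbits of $T_\beta$ contained in $\T\times[0,3]$. This set is compact. It is non-empty as soon as one forward orbit stays in $\T\times[0,3]$, because it then contains the limit set of that orbit.

As $g\ge0$, conditions (\ref{h2})--(\ref{h5}) imply that an orbit which enters $\{x<0\}$ stays there and ends up in the forward invariant strip $\{x\le-(1-\gamma)\}$. The fibre maps contract this strip uniformly, so it contains exactly one invariant graph. By ergodicity of the rotation, any other invariant graph is non-negative almost everywhere, and so contains an orbit in $K_\beta$. Conversely, if $K_\beta\neq\emptyset$, then $\varphi_{K_\beta}$ is a second invariant graph. Hence
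\[
\beta_c=\max\{\beta\mid K_\beta\neq\emptyset\},
\]
where the maximum is attained by compactness.

For $\beta\le\frac12$ the strip $\{x\ge1/\alpha\}$ is forward invariant, so $\beta_c\ge\frac12$. The set $K=K_{\beta_c}$ meets every fibre and thus contains an orbit $(\omega_j,x_j)_{j\in\Z}$. From $0\le x_1\le F(3)-\beta_c$ and (\ref{top}) we get $\beta_c<1+\gamma$.

\subsection{The sink-source-orbit}

Let $\beta>\beta_c$. The forward orbit $(\omega_j,y_j)_{j\ge1}$ of $(\omega,3)$ is eventually negative, so $y_n<0$ for some regular $n>1$. Since $1$ and $n$ are regular, the segment from $1$ to $n$ is admissible, and so it is a descent.

Every orbit $(\omega_j,x_j)$ in $K$ is a reference orbit for $\beta_c$. By Proposition~\ref{limit}, there is exactly one such orbit, it satisfies (\ref{ss}), and it is a sink-source-orbit. If we put $\psi=\psi_K$ and $\varphi^+=\varphi_K$, the uniqueness says that $\psi(\omega_j)=x_j=\varphi^+(\omega_j)$ for all $j$.

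\subsection{The attractor and the repeller}\label{sna}

Let $C^-$ and $C^+$ be the closures of $\{\omega_j\mid j\le0\text{ regular}\}$ and $\{\omega_j\mid j\ge1\text{ regular}\}$. By equidistribution, the measure of a closed set is at least the upper frequency with which an orbit of the rotation visits it. So Lemma~\ref{count} gives $m(C^\pm)\ge\frac9{10}$. Let $A^\pm(\theta)=\alpha^{-1/2}$ on $C^\pm$ and $A^\pm(\theta)=\alpha^2$ elsewhere. Then $\int\log A^\pm\,dm\le-\frac14\log\alpha$.

Let $M\subseteq K$ be any compact invariant set. It meets every fibre, so it contains all the points $(\omega_j,x_j)$. By (\ref{ss}) and compactness, $\varphi_M\ge\gamma$ on $C^-$ and $\psi_M\le1/\alpha$ on $C^+$. Thus for every $\theta$
\[
F'\le A^-(\theta)\ \text{ on }[\varphi_M(\theta),\varphi^+(\theta)],\qquad
1/F'\le A^+(\theta)\ \text{ on }[\psi(\theta),\psi_M(\theta)].
\]
In particular,
\begin{equation}\label{exponents}
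\lambda(\varphi^+)\le-\tfrac14\log\alpha\qquad\text{and}\qquad\lambda(\psi)\ge\tfrac14\log\alpha .
\end{equation}
Since all four graphs are invariant, we also obtain for every $n$
\[
0\le(\varphi^+-\varphi_M)(\theta)\le3\prod_{i=1}^{n}A^-(\theta-\omega_i),\qquad
0\le(\psi_M-\psi)(\theta)\le3\prod_{i=0}^{n-1}A^+(\theta+\omega_i).
\]
By Birkhoff's theorem both products tend to $0$ almost everywhere. Hence $\varphi^+=\varphi_M$ and $\psi=\psi_M$ almost everywhere, and $M$ contains the essential closures of both $\varphi^+$ and $\psi$. Taking for $M$ each of these two essential closures in turn, we see that they coincide.

If one of the two graphs had a continuous representative, the common essential closure would be a curve with one point in each fibre. Then $\psi=\varphi^+$ almost everywhere, contrary to (\ref{exponents}). So $\varphi^+$ is an SNA and $\psi$ is an SNR. This proves Theorem~\ref{main}.\qed

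\section{Symmetric forcing: Proof of Theorem~\ref{sym}}\label{symmetric}

Now $T_\beta$ commutes with $S(\theta,x)=(\theta+\frac12,-x)$. To count the invariant graphs we use the following general classification.

\begin{thm}[{\cite[Corollary 4.3]{J0}}]\label{three}
Suppose that $T$ commutes with $S$, its fibre maps are $\mathcal C^3$ with positive derivative and negative Schwarzian derivative, and $T'_\theta(x)$ is continuous in $(\theta,x)$. If $T$ has more than one invariant graph, then it has exactly three, $\varphi^-\le\psi\le\varphi^+$. They satisfy $\lambda(\varphi^\pm)<0<\lambda(\psi)$ and the symmetry relations of Theorem~\ref{sym}. Either all three are continuous, or none is and their essential closures coincide.
\end{thm}

\subsection{Adapting the tools}

In the definitions of regular times, admissible segments and shortest descents we replace $|\cdot|$ on $\T$ by $\|\cdot\|$. Admissibility is then preserved by $S$. The function $\|\theta\|=\frac12|2\theta|$ satisfies the triangle inequality, and $\|\omega_n\|\ge2^{-d-1}c\,n^{-d}$. So Lemma~\ref{count} holds if $R$ is chosen with $2^{-d-1}c$ in place of $c$.

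We take $\gamma_0,\alpha_0$ from (\ref{constants}) and decrease $\gamma_0$ so that $L_1\rho\le1$. Then $g\le0$ within distance $\rho$ of $\frac12$, and (\ref{hs}) implies (\ref{h8}). In particular (\ref{step}) is unchanged.

The proof of Lemma~\ref{shortest} now gives $R\,2^{-s}\le\|\theta_0\|<\rho$, $s\ge2$ and (\ref{shape}). As $0$ and $1$ are regular, we have $y_0\ge\gamma$ and $y_1\le1/\alpha$, so (\ref{step}) forces $|\theta_0|<\rho$. Thus Lemma~\ref{shortest} holds as stated. Lemma~\ref{compare} and Proposition~\ref{limit} follow with the same proofs.

\subsection{The reference orbit}

Let $B$ be the set of $\beta\in[0,1+\gamma]$ for which $T_\beta$ has a descent. It is relatively open and disjoint from $[0,\frac12]$. We claim that every $\beta\in[0,1+\gamma]\setminus B$ has a reference orbit.

For regular $n>1$, the base points $\omega_1,\dots,\omega_n$ satisfy the admissibility condition. Relabel them as $\theta_a,\dots,\theta_b$ with $a\le0<b$ and $\|\theta_0\|=\min_{a\le j<b}\|\theta_j\|$. Add $\frac12$ to all of them, if necessary, so that $|\theta_0|=\|\theta_0\|$. As $n\to\infty$ we have $\theta_0\to0$, and so $a\to-\infty$ and $b\to\infty$ by admissibility.

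Consider the orbit segment over these points with $y_a=3$. It is not a descent, so $y_b\ge\gamma$. For regular $k\in[1,b)$, the piece from $k$ to $b$ is admissible by (\ref{cut}). Its image under $S$ ends at height $-y_b<\gamma$ and is not a descent, so $y_k\ge-1/\alpha$. A subsequential limit of these segments is a reference orbit, as claimed.

By (\ref{top}) there is no reference orbit for $1+\gamma$, so $1+\gamma\in B$. Hence $\beta_c:=\inf B$ lies in $[\frac12,1+\gamma)$ and not in $B$. By the claim and Proposition~\ref{limit}, $T_{\beta_c}$ has an orbit $(\omega_j,x_j)$ satisfying (\ref{ss}).

\subsection{The three invariant graphs}

Let $\varphi^+=\varphi_M$ for $M=\bigcap_{n\ge0}T_{\beta_c}^n(\T\times X)$. This graph lies on or above every two-sided orbit. Define $C^\pm$ as in Section~\ref{sna}, so that $m(C^\pm)\ge\frac9{10}$ and $\varphi^+\ge\gamma$ on $C^-$. The invariant graph $-\varphi^+(\,\cdot+\frac12)$ is negative on $C^-+\frac12$, so it differs from $\varphi^+$ on a set of positive measure. By Theorem~\ref{three}, it remains to show that $\varphi^+$ is not continuous.

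By (\ref{ss}) and (\ref{prod}), $0\le\varphi^+(0)-x_0\le6A_{-1}\cdots A_{-l}\le6q^l$ for all $l$. So $\varphi^+(\omega_j)=x_j$ for all $j$. A continuous representative $\tilde\varphi$ of $\varphi^+$ would be invariant everywhere, and hence $\tilde\varphi\le\varphi^+$ everywhere. By (\ref{ss}) and continuity, $\tilde\varphi\le1/\alpha$ on $C^+$. But $\tilde\varphi\ge\gamma$ almost everywhere on $C^-$, and $m(C^+\cap C^-)>0$. This contradiction proves Theorem~\ref{sym}.\qed

\end{document}
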